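# Cohen–Macaulay approximation in families without a dualizing module

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ile proved that flat families of modules have Cohen–Macaulay approximations and hulls over a flat Cohen–Macaulay map of finite type. We remove the finite type hypothesis and determine exactly when his theorem holds. For a map $S\to T$ of quasi-excellent rings, it holds if and only if a canonical class in $H^2_{\text{ét}}(\operatorname{Spec}T,\mathbb G_m)$ is torsion. This class can have any order, finite or infinite. Whatever its order, every flat family has a maximal Cohen–Macaulay precover that remains a precover after base change. In particular, maximal Cohen–Macaulay modules are contravariantly finite over every quasi-excellent Cohen–Macaulay ring.

## 1. Introduction

### Definitions

Rings are commutative and noetherian, apart from endomorphism rings and the infinite polynomial rings of §7. A *CM map* is a flat homomorphism $h\colon S\to T$ with Cohen–Macaulay fibres. **It need not be of finite type.** For a prime $\mathfrak q\subset T$ over $\mathfrak p\subset S$, the *fibre* of a $T$-module $N$ is $N(\mathfrak q)=N_{\mathfrak q}/\mathfrak pN_{\mathfrak q}$. We use the following categories.

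- $\mathsf{Fl}_h$: the finite $T$-modules that are flat over $S$.
- $\mathsf{MCM}_h\subset\mathsf{Fl}_h$: those whose fibres are all maximal Cohen–Macaulay (MCM) or zero.
- $\mathsf{FID}_h\subset\mathsf{Fl}_h$: those whose fibres all have finite injective dimension.
- $\mathsf D_h=\mathsf{MCM}_h\cap\mathsf{FID}_h$.

A *Gorenstein module* for $h$ is a module in $\mathsf D_h$ with support $\operatorname{Spec}T$. A *canonical module* for $h$ is an $\omega\in\mathsf{Fl}_h$ such that each $\omega(\mathfrak q)$ is a canonical module of $T(\mathfrak q)$.

An *approximation* and a *hull* of $N\in\mathsf{Fl}_h$ are exact sequences
$$0\to L\to M\to N\to0,\qquad 0\to N\to L'\to M'\to0,$$
with $M,M'\in\mathsf{MCM}_h$ and $L,L'\in\mathsf{FID}_h$. A *precover* of $N$ is a map $M\to N$ with $M\in\mathsf{MCM}_h$ through which every map from $\mathsf{MCM}_h$ to $N$ factors. Precovers are surjective, and approximations are precovers by Lemma 2.2(b).

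A *base change* from $h$ to a CM map $h'\colon S'\to T'$ is a pair of compatible homomorphisms $S\to S'$, $T\to T'$ such that all induced local maps $T(\mathfrak q)\to T'(\mathfrak q')$ are flat with Gorenstein closed fibre. Base changes compose. Examples are:

- passage to a fibre $k(\mathfrak p)\to T(\mathfrak q)$;
- flat maps $T\to T'$ with Gorenstein fibres, with $S'=S$;
- $T'=T\otimes_SS'$, whenever this ring is noetherian, since a noetherian tensor product of two fields is Gorenstein [TY].

We also allow the *absolute case*, in which $T$ is a Cohen–Macaulay ring and there is no $S$. Then $N(\mathfrak q)=N_{\mathfrak q}$ and flatness over $S$ is omitted. The proofs are the same, with Lemma 2.1 becoming trivial.

### Previous results

Auslander and Buchweitz [AB] constructed approximations and hulls over Cohen–Macaulay rings with a canonical module. Ile [Il1, Theorem 5.1] constructed them for faithfully flat CM maps of finite type, compatibly with base change, and showed that they define adjoint functors on stable categories. His Corollary 5.7 treats localizations, henselizations and completions of such maps. All these maps have a canonical module. The sequel [Il2] treats flat maps using stably reflexive modules, which agree with $\mathsf{MCM}_h$ when the fibres are Gorenstein.

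For precovers in the absolute case, the later existence results of Holm [Ho] and Mifune–Tanigawa [MT, §4] also assume a canonical module.

### New results

Call $h$ *admissible* if $S\to E$ has a canonical module for some faithfully flat étale $T$-algebra $E$. Finite type CM maps are admissible. So is **every CM map between quasi-excellent rings** (Proposition 3.1). For admissible $h$, the étale-local canonical modules form a gerbe. Its class
$$\beta(h)\in H^2_{\text{ét}}(\operatorname{Spec}T,\mathbb G_m)$$
vanishes exactly when $h$ has a canonical module.

**Theorem A.** *Let $h\colon S\to T$ be any CM map with $\operatorname{Spec}T$ nonempty and connected. The following are equivalent.*

1. *Every $N\in\mathsf{Fl}_h$ has an approximation and a hull.*
2. *The module $T$ has a hull.*
3. *There is a Gorenstein module for $h$.*
4. *The map $h$ is admissible and $\beta(h)$ has finite order.*

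*For such maps, approximations and hulls are preserved by every base change, and all other conclusions of [Il1, Theorem 5.1] hold (Proposition 4.1). If $h$ is admissible and $\beta(h)$ has infinite order, then no module outside $\mathsf{MCM}_h$ has an approximation.*

Ile's theorem lies within the case $\beta(h)=0$. For quasi-excellent rings, Theorem A gives a dichotomy: once a single module outside $\mathsf{MCM}_h$ has an approximation, every module in $\mathsf{Fl}_h$ has one.

The universal property of approximations survives even when approximations do not exist.

**Theorem B.** *Let $h$ be admissible, for example any CM map between quasi-excellent rings. Every $N\in\mathsf{Fl}_h$ has a precover $M\to N$ such that $M\otimes_TT'\to N\otimes_TT'$ is a precover for every base change $h\to h'$.*

**Corollary C.** *Over a quasi-excellent Cohen–Macaulay ring, every finite module has an MCM precover. Over an arbitrary Cohen–Macaulay local ring $A$, every finite module has an MCM precover if and only if the henselization $A^h$ has a canonical module.*

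All cases of Theorem A occur.

**Theorem D.** *Let $S$ be the semilocalization of $\mathbb C[t]$ at $(t)$ and $(t-1)$, and let $n\in\{2,3,\dots\}\cup\{\infty\}$. There is a faithfully flat CM map $h\colon S\to T$, with $T$ excellent and $\operatorname{Spec}T$ connected, that has a canonical module over each local ring of $S$, but for which $\beta(h)$ has order exactly $n$. The absolute class of the Cohen–Macaulay ring $T$ also has order $n$.*

### Sources of the methods

The implication (3)⇒(1) adapts [AB] and [Il1]. The link between Gorenstein modules and Azumaya algebras comes from [FFGR]. We use the étale-local dualizing complexes of Hinich [Hi] and Lyu [Ly], and Gabber's theorem on Brauer groups [Ga].

Theorem B rests on a patching lemma for modules. Its proof borrows the "$K\oplus K[1]$" device of Thomason–Trobaugh [TT] and the form of Quillen's patching argument.

Absolute examples with Gorenstein modules but no canonical module are due to Weston [We], and excellent examples with no Gorenstein module are due to Nishimura [Ni]. Our examples use fibre products, as does Ogoma [Og], together with an Eilenberg swindle.

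## 2. Fibres and base change

Let $A$ be a Cohen–Macaulay local ring and $\omega_{\hat A}$ the canonical module of its completion. We use these standard facts about finite modules [BH, 1.2.16, 3.1.24, 3.3.10, 3.3.14, 3.3.28].

**(F1)** If $M$ is MCM and $L$ has finite injective dimension, then $\operatorname{Ext}^{>0}_A(M,L)=0$.

**(F2)** We have $\operatorname{End}(\omega_{\hat A})=\hat A$, and $\operatorname{Hom}(-,\omega_{\hat A})$ is an exact duality on MCM $\hat A$-modules. A module $L$ has finite injective dimension if and only if $\hat L$ has a finite resolution by modules $\omega_{\hat A}^r$. In that case $\operatorname{Hom}(\omega_{\hat A},\hat L)$ has finite projective dimension. If $L$ is also MCM, then $\hat L\cong\omega_{\hat A}^r$.

**(F3)** A flat local map $A\to A'$ with Gorenstein closed fibre preserves MCM modules, modules of finite injective dimension, and canonical modules. If the closed fibre is a field, these properties also descend, since Bass numbers are unchanged.

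**Lemma 2.1.** *Let $C^0\to C^1\to C^2$ be a complex in $\mathsf{Fl}_h$ whose fibre at $\mathfrak q$ is exact. Then its localization at $\mathfrak q$ is exact, and $Q=\operatorname{coker}(C^1_{\mathfrak q}\to C^2_{\mathfrak q})$ is $S$-flat.*

*Proof.* Apply the Ogus–Bergman form of Nakayama's lemma [Il1, Proposition 2.5 and Example 2.6] to $S_{\mathfrak p}\to T_{\mathfrak q}$. It gives $H^1(C_{\mathfrak q}\otimes I)=0$ for every $S_{\mathfrak p}$-module $I$. Taking $I=S_{\mathfrak p}$ shows that $C_{\mathfrak q}$ is the beginning of a flat resolution of $Q$. Hence $\operatorname{Tor}_1^{S_{\mathfrak p}}(Q,I)=H^1(C_{\mathfrak q}\otimes I)=0$. ∎

**Lemma 2.2.** *Let $h$ be a CM map.*

(a) *A map in $\mathsf{Fl}_h$ that is injective on all fibres is injective with $S$-flat cokernel. If it is bijective on all fibres, it is bijective.*

(b) *Let $M\in\mathsf{MCM}_h$ and $L\in\mathsf{FID}_h$. Then $\operatorname{Ext}^{>0}_T(M,L)=0$, and $\operatorname{Hom}_T(M,L)$ is $S$-flat with fibres $\operatorname{Hom}_{T(\mathfrak q)}(M(\mathfrak q),L(\mathfrak q))$.*

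(c) *For $N\in\mathsf{Fl}_h$ we have $\operatorname{pd}_{T_{\mathfrak q}}N_{\mathfrak q}=\operatorname{pd}_{T(\mathfrak q)}N(\mathfrak q)$.*

(d) *For a base change $h\to h'$ and $N\in\mathsf{Fl}_h$, we have $\operatorname{Tor}^T_{>0}(N,T')=0$. The functor $-\otimes_TT'$ preserves $\mathsf{Fl}$, $\mathsf{MCM}$, $\mathsf{FID}$, Gorenstein modules, canonical modules, approximations and hulls.*

*Proof.* Part (a) follows from Lemma 2.1 and Nakayama's lemma.

If $F$ is a resolution of $N\in\mathsf{Fl}_h$ by finite free modules, then $F(\mathfrak q)$ resolves $N(\mathfrak q)$. Applied to a minimal resolution over $T_{\mathfrak q}$, this gives (c).

For (b), let $F$ resolve $M$ and put $C=\operatorname{Hom}_T(F,L)$. By (F1), every fibre of $C$ is exact in positive degrees. By Lemma 2.1 so is $C$, and in the exact sequence
$$0\to\operatorname{Hom}_T(M,L)\to C^0\to C^1\to C^2\to Q\to0$$
the last four modules are $S$-flat. So the first is flat too, and the sequence stays exact on fibres.

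For (d), let $F$ resolve $N$. The fibre of $F\otimes_TT'$ at $\mathfrak q'$ is $F(\mathfrak q)\otimes_{T(\mathfrak q)}T'(\mathfrak q')$, which is exact in positive degrees. Lemma 2.1 gives the vanishing of Tor and the $S'$-flatness of $N\otimes_TT'$. The rest follows from (F3). ∎

By the depth lemma on fibres, $\mathsf{MCM}_h$ is closed under extensions, direct summands and kernels of surjections. It contains $T$.

## 3. The class $\beta(h)$

A *pseudo-dualizing complex* is a complex with bounded, finitely generated cohomology whose localization at each prime is dualizing. Lyu [Ly, §6], building on [Hi], proved that every quasi-excellent ring has a faithfully flat étale extension with a pseudo-dualizing complex.

**Proposition 3.1.** *Let $h\colon S\to T$ be a CM map.*

(a) *If $h$ is of finite type, or if $S$ and $T$ have pseudo-dualizing complexes, then $h$ has a canonical module.*

(b) *If $S$ and $T$ are quasi-excellent, then $h$ is admissible.*

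*Proof.* (a) The finite type case is [Co, §§3.5–3.6]. Otherwise, let $D_S,D_T$ be pseudo-dualizing. Following [AF], put
$$C=\operatorname{RHom}_T(D_S\otimes_ST,\,D_T).$$
In the absolute case put $C=D_T$. The formation of $C$ commutes with localization.

Suppose first that $(S,\mathfrak p,k)\to T$ is local, and put $A=T/\mathfrak pT$. Adjunction, biduality and flat base change give
$$\operatorname{RHom}_T(C\otimes^{\mathbf L}_TA,D_T)\simeq\operatorname{RHom}_T(A,D_S\otimes_ST)\simeq\operatorname{RHom}_S(k,D_S)\otimes_ST.$$
The right side is a shift of $A$. By biduality again, $C\otimes_T^{\mathbf L}A$ is a shift of $\operatorname{RHom}_T(A,D_T)$. It is therefore a canonical module of $A$ placed in a single degree $d$.

Represent $C$ by a minimal bounded-above complex of finite free modules. It vanishes in degrees greater than $d$. By Lemma 2.1, its only cohomology is in degree $d$, and $H^d(C)$ is $S$-flat with canonical closed fibre.

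In general, each $C_{\mathfrak q}$ thus has nonzero cohomology in exactly one degree. This degree is unchanged under generization, so it is constant on each connected component of $\operatorname{Spec}T$. Hence $\bigoplus_dH^d(C)$ is a canonical module for $h$.

(b) Choose faithfully flat étale maps $S\to S_1$ and $T\to T_1$ whose targets have pseudo-dualizing complexes. Then $E=T_1\otimes_SS_1$ is faithfully flat and étale over $T$. It has a pseudo-dualizing complex, pulled back from $T_1$. By (a), $S_1\to E$ has a canonical module. This module is also canonical for $S\to E$, because $S\to S_1$ is flat and unramified. ∎

Let $\omega,\omega'$ be canonical modules for a CM map $S\to E$. By Lemma 2.2(a)–(c) and (F2), we have $\operatorname{End}(\omega)=E$, the module $\operatorname{Hom}(\omega,\omega')$ is invertible, and
$$\omega\otimes\operatorname{Hom}(\omega,\omega')\xrightarrow{\ \sim\ }\omega'.\tag{3.1}$$

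For an étale $T$-algebra $E$, let $\mathcal G(E)$ be the groupoid of canonical modules for $S\to E$. By faithfully flat descent and (F3), $\mathcal G$ is a stack. If $h$ is admissible, the preceding paragraph shows that $\mathcal G$ is a $\mathbb G_m$-gerbe. We define $\beta(h)$ to be its class. Thus $\beta(h)=0$ if and only if $\mathcal G(T)$ is nonempty.

A *bundle of weight $j$* on $\mathcal G$ assigns to each $\omega\in\mathcal G(E)$ a finite projective $E$-module $V_\omega$. The assignment must be compatible with isomorphisms and étale extensions, and $u\in E^\times=\operatorname{Aut}(\omega)$ must act on $V_\omega$ as $u^j$. We use two facts about gerbes.

**(G1)** We have $j\beta(h)=0$ if and only if there is a line bundle of weight $j$. Indeed, such a bundle is the same as a trivialization of the $j$-th power of the gerbe.

**(G2)** If $\beta(h)$ is torsion, there is a bundle of weight $-1$ of everywhere positive rank. This is Gabber's theorem that every torsion class in $H^2_{\text{ét}}(X,\mathbb G_m)$, for $X$ affine, comes from an Azumaya algebra [Ga]. See [dJ] for the formulation with twisted bundles.

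## 4. Proof of Theorem A

Let $\mathcal C$ be the category of CM maps that have a Gorenstein module, with base changes as morphisms. By Lemma 2.2(d), the categories $\mathsf{Fl}$, $\mathsf{MCM}$, $\mathsf{FID}$ and $\mathsf D$ are fibred over $\mathcal C$ in the sense of [Il1]. Write $\operatorname{add}W$ for the direct summands of finite direct sums of copies of $W$.

**Proposition 4.1.** *Let $W$ be a Gorenstein module for $h$.*

(a) *Each $M\in\mathsf{MCM}_h$ fits in an exact sequence $0\to M\to W^m\to M'\to0$ with $M'\in\mathsf{MCM}_h$. Moreover $\mathsf D_h=\operatorname{add}W$.*

(b) *Each $N\in\mathsf{Fl}_h$ has an approximation and a hull, and these are preserved by every base change.*

(c) *The modules with a finite $\mathsf{MCM}_h$-resolution preserved by all base changes are exactly those in $\mathsf{Fl}_h$. The modules with such a $\mathsf D_h$-resolution are exactly those in $\mathsf{FID}_h$.*

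(d) *Approximations and hulls define morphisms of fibred categories over $\mathcal C$,*
$$\mathsf{Fl}/\mathsf D\to\mathsf{MCM}/\mathsf D,\qquad \mathsf{Fl}/\mathsf D\to\mathsf{FID}/\mathsf D.$$
*They are respectively right and left adjoint to the inclusions, and they form the exact sequences of [Il1, Theorem 5.1(v)].*

*Proof.* (a) Let the components of $f\colon M\to W^m$ generate $\operatorname{Hom}_T(M,W)$. Pass to the completion $\hat A$ of a fibre $A=T(\mathfrak q)$, and call the resulting module $\bar M$. There $W$ becomes $\omega_{\hat A}^r$ with $r\ge1$. By Lemma 2.2(b), the components of $f$ generate $\operatorname{Hom}(\bar M,\omega_{\hat A})^r$. So the dual map
$$\hat A^{rm}\to\operatorname{Hom}(\bar M,\omega_{\hat A})$$
is surjective, and its kernel is MCM. Dualizing back shows that $f(\mathfrak q)$ is injective with MCM cokernel. Now apply Lemma 2.2(a). If $M\in\mathsf D_h$, the sequence splits by Lemma 2.2(b).

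(b) For $\mathfrak q\in\operatorname{Supp}N$, the depth formula [BH, 1.2.16] gives
$$\dim T(\mathfrak q)-\operatorname{depth}N(\mathfrak q)=\operatorname{depth}T_{\mathfrak q}-\operatorname{depth}N_{\mathfrak q}.$$
For a finite module over any noetherian ring, the right side is bounded above independently of $\mathfrak q$ [AIL, Theorem 1.1]. Hence a sufficiently high syzygy of $N$ lies in $\mathsf{MCM}_h$.

The category $\mathsf{MCM}_h$ is closed under extensions and summands, and $\mathsf D_h$ cogenerates it by (a). So [AB, Theorem 1.1] gives exact sequences $0\to L\to M\to N\to0$ and $0\to N\to L'\to M'\to0$, where $M,M'\in\mathsf{MCM}_h$ and $L,L'$ have finite $\mathsf D_h$-resolutions. The sequences show that $L$ and $L'$ are $S$-flat. Their resolutions therefore stay exact on fibres, so $L,L'\in\mathsf{FID}_h$. Base change is covered by Lemma 2.2(d).

(c) A module with a resolution in $\mathsf{Fl}_h$ that stays exact on fibres is $S$-flat by Lemma 2.1. If the resolution is a finite $\mathsf D_h$-resolution, the module lies in $\mathsf{FID}_h$.

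Conversely, each $N\in\mathsf{Fl}_h$ has a finite $\mathsf{MCM}_h$-resolution by the proof of (b). If $N\in\mathsf{FID}_h$, the module $M$ constructed there lies in $\mathsf D_h$, so $N$ has a finite $\mathsf D_h$-resolution. These resolutions are preserved by base change by Lemma 2.2(d).

(d) This is the conclusion of the axiomatic theorem [Il1, Theorem 4.5], in view of (c). Its hypotheses have all been checked. AB1 is closure under extensions and summands, AB2 is (a), and AB3 is Lemma 2.2(b). BC1 is right exactness of the tensor product, and BC2 is the Tor vanishing in Lemma 2.2(d). ∎

**Lemma 4.2.** *Let $h$ be admissible and $\operatorname{Spec}T$ connected. Suppose that $L\in\mathsf{FID}_h$ and that $L(\mathfrak q)\ne0$ for some $\mathfrak q$ with $\dim T(\mathfrak q)=0$. Then $\beta(h)$ is torsion.*

*Proof.* By (F2), $L(\mathfrak q)\cong\omega_{T(\mathfrak q)}^r$ for some $r\ge1$. For $\omega\in\mathcal G(E)$ put
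$$Q_\omega=\operatorname{Hom}_E(\omega,L\otimes_TE).$$
By Lemma 2.2(b),(c) and (F2), $Q_\omega$ has finite projective dimension at every prime. So it is a perfect $E$-module.

Its Euler characteristic is locally constant, and is independent of $\omega$ by (3.1). It therefore descends to a locally constant function on $\operatorname{Spec}T$. At primes over $\mathfrak q$, the module $Q_\omega$ is free of rank $r$. By connectedness the Euler characteristic is $r$ everywhere.

An automorphism $u$ of $\omega$ acts on $Q_\omega$ as $u^{-1}$. The determinant of a perfect complex is functorial for isomorphisms and commutes with pullback [KM]. So $\omega\mapsto\det Q_\omega$ is a line bundle of weight $-r$. By (G1), $r\beta(h)=0$. ∎

*Proof of Theorem A.* The implication (1)⇒(2) is trivial, and (3)⇒(1) is Proposition 4.1.

(2)⇒(3). In a hull $0\to T\to L'\to M'\to0$, the module $L'$ lies in $\mathsf{MCM}_h$ and contains $T$. So it is a Gorenstein module.

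(3)⇒(4). Let $W$ be a Gorenstein module and $\Lambda=\operatorname{End}_T(W)$. By Lemma 2.2(b),(c) and (F2), $\Lambda$ is finite projective over $T$, and each $\Lambda\otimes k(\mathfrak q)$ is a nonzero matrix algebra. Thus $\Lambda$ is an Azumaya algebra, and $\Lambda\otimes_TE\cong M_r(E)$ for some faithfully flat étale $T$-algebra $E$.

The summand $\omega=e_{11}(W\otimes_TE)$ is a Gorenstein module with endomorphism ring $E$. By Lemma 2.2(b) and (F2), it is canonical. So $h$ is admissible, and Lemma 4.2 applies to $W$.

(4)⇒(3). Take a bundle $V$ as in (G2). Automorphisms of $\omega$ act trivially on $\omega\otimes_EV_\omega$. Hence any two local isomorphisms $\omega\to\omega'$ induce the same isomorphism $\omega\otimes V_\omega\to\omega'\otimes V_{\omega'}$. These isomorphisms glue and satisfy the cocycle condition. So the modules $\omega\otimes V_\omega$ descend to a finite $T$-module $W$. By (F3), $W$ is a Gorenstein module.

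Finally, let $h$ be admissible, and let $0\to L\to M\to N\to0$ be an approximation with $N\notin\mathsf{MCM}_h$. Then $L\neq0$, so some fibre $L(\mathfrak q_0)$ is nonzero. Since $N$ is flat, this fibre embeds in the MCM module $M(\mathfrak q_0)$. Its associated primes are therefore minimal primes of $T(\mathfrak q_0)$. Lemma 4.2, applied at one of them, shows that $\beta(h)$ is torsion. ∎

## 5. Proof of Theorem B

Local approximations cannot in general be glued, by Theorems A and D. We show that they can be glued after adding suitable direct summands.

For a finite module $G$ over a ring $R$, let $\langle G\rangle$ be the smallest class of finite modules that contains $R$ and $G$ and is closed under isomorphisms, finite direct sums, direct summands and kernels of surjections.

**Lemma 5.1 (patching).** *Let $g_1,\dots,g_s$ generate the unit ideal of a ring $T$, and let $G_i$ be a finite $T_{g_i}$-module. Suppose that for each prime $\mathfrak q$, the class $\mathcal R_{\mathfrak q}=\langle(G_i)_{\mathfrak q}\rangle$ is the same for all $i$ with $g_i\notin\mathfrak q$. Then there is a finite $T$-module $G$ with $G_{\mathfrak q}\in\mathcal R_{\mathfrak q}$ for all $\mathfrak q$ and $G_i\in\operatorname{add}(G_{g_i})$ for all $i$.*

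*Proof.* For $b\in T$, let $\mathcal R(b)$ be the class of finite $T_b$-modules $X$ with $X_{\mathfrak q}\in\mathcal R_{\mathfrak q}$ for all $\mathfrak q\in D(b)$. It contains the finite free modules and is closed under finite sums and kernels of surjections. Call $b$ *good* if, for each $\mathfrak q\in D(b)$, every member of $\mathcal R_{\mathfrak q}$ is a summand of $X_{\mathfrak q}$ for some $X\in\mathcal R(b)$. Multiples of good elements are good.

*Step 1. Let $X,Y\in\mathcal R(b)$, let $\Sigma\subset T_b$ be multiplicative, and let $u\colon\Sigma^{-1}X\to\Sigma^{-1}Y$ be surjective. Then $\ker u\oplus(\text{finite free})\cong\Sigma^{-1}Z$ for some $Z\in\mathcal R(b)$.*

After multiplication by a unit, $u$ comes from a map $u_0\colon X\to Y$. Choose a surjection $p\colon F\to Y$ with $F$ finite free, and put $Z=\ker\big((u_0,p)\colon X\oplus F\to Y\big)$. Since $\Sigma^{-1}p$ lifts through $u$, we get $\Sigma^{-1}Z\cong\ker u\oplus\Sigma^{-1}F$.

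*Step 2. Each $g_i$ is good.*

Fix $\mathfrak q\in D(g_i)$. Consider the summands of modules $X_{\mathfrak q}$ with $X\in\mathcal R(g_i)$. They include $T_{\mathfrak q}$ and $(G_i)_{\mathfrak q}$, and they are closed under finite sums and summands.

Let $u\colon K\to H$ be a surjection between two of them, with $K\oplus K'\cong X_{\mathfrak q}$ and $H\oplus H'\cong Y_{\mathfrak q}$. The map
$$X_{\mathfrak q}\oplus Y_{\mathfrak q}\to Y_{\mathfrak q},\qquad(x,x',y,y')\mapsto(u(x),y'),$$
is surjective, and $\ker u$ is a summand of its kernel. By Step 1, $\ker u$ is again in the class. So the class contains $\mathcal R_{\mathfrak q}$.

*Step 3. If $b$ is good and $K\in\mathcal R(ab)$, then $K$ is a summand of $X_a$ for some $X\in\mathcal R(b)$.*

This is a local–global argument as in [DT]. Consider the $c\in T_{ab}$ such that $c\cdot\mathrm{id}_K$ factors through some such $X_a$. They form an ideal. For each $\mathfrak q\in D(ab)$, the identity of $K_{\mathfrak q}$ factors through some $X_{\mathfrak q}$. Clearing denominators shows that the ideal is not contained in $\mathfrak q$. So it contains $1$.

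*Step 4. If $a$ and $b$ are good, so is $a+b$.*

Let $K\in\mathcal R(a)$. Choose an exact sequence $0\to\Omega\to F\xrightarrow{p}K\to0$ with $F$ finite free over $T_a$. By Step 3, $X_a\cong K_b\oplus K'$ for some $X\in\mathcal R(b)$. The surjection
$$X_a\oplus F_b=K_b\oplus K'\oplus F_b\longrightarrow K_b\oplus K'=X_a,\qquad(x,x',z)\mapsto(p(z),x'),$$
has kernel $K_b\oplus\Omega_b$. By Step 1 there are $Z\in\mathcal R(b)$ and $m\ge0$ with
$$(K\oplus\Omega\oplus T_a^m)_b\cong Z_a.$$

Glue $K\oplus\Omega\oplus T_a^m$ and $Z$ along this isomorphism. The result is a coherent sheaf on $D(a)\cup D(b)$ whose stalks lie in the classes $\mathcal R_{\mathfrak q}$ and which has $K$ as a summand over $D(a)$. Its restriction to $D(a+b)\subset D(a)\cup D(b)$ belongs to $\mathcal R(a+b)$. Since $a$ is good and $K$ was arbitrary, the goodness condition for $a+b$ holds at all primes of $D(a+b)\cap D(a)$. By symmetry it holds on $D(a+b)\cap D(b)$.

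The good elements thus form an ideal containing every $g_i$, so $1$ is good. Apply Step 3 with $b=1$, $a=g_i$ and $K=G_i$. Let $G$ be the direct sum of the resulting modules. ∎

Call a precover *universal* if it remains a precover after every base change.

**Lemma 5.2.** *If $h$ has canonical modules Zariski-locally on $\operatorname{Spec}T$, then every $N\in\mathsf{Fl}_h$ has a universal precover.*

*Proof.* Choose a finite cover by open sets $D(g_i)$ carrying canonical modules $\omega_i$. By Proposition 4.1 there are approximations
$$0\to L_i\to M_i\xrightarrow{\pi_i}N_{g_i}\to0.$$
We check that the modules $G_i=\omega_i\oplus M_i$ satisfy the hypothesis of Lemma 5.1.

Localize at $\mathfrak q\in D(g_ig_j)$. Then $\omega_i\cong\omega_j$ by (3.1). Both $\pi_i$ and $\pi_j$ are precovers, so there are maps $u\colon M_i\to M_j$ and $v\colon M_j\to M_i$ over $N$. The map $1-vu$ factors through $L_i$. Any map $M_i\to L_i$ extends along the embedding $M_i\to\omega_i^m$ of Proposition 4.1(a), by Lemma 2.2(b). Hence $M_i$ is a summand of $M_j\oplus\omega_i^m$. By symmetry, $\langle(G_i)_{\mathfrak q}\rangle=\langle(G_j)_{\mathfrak q}\rangle$.

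Let $G$ be given by Lemma 5.1. Every member of $\mathcal R_{\mathfrak q}$ is $S$-flat with MCM closed fibre, so $G\in\mathsf{MCM}_h$. Let the components of $\pi\colon G^m\to N$ generate $\operatorname{Hom}_T(G,N)$. Since $M_i\in\operatorname{add}(G_{g_i})$, the map $\pi_i$ factors through $\pi_{g_i}$.

Now let $h\to h'$ be a base change and $X\in\mathsf{MCM}_{h'}$. By Lemma 2.2(d), $\pi_i\otimes T'$ is an approximation over $T'_{g_i}$, and it factors through $(\pi\otimes T')_{g_i}$. So $\operatorname{Hom}_{T'}(X,\pi\otimes T')$ is surjective after inverting each $g_i$. It is therefore surjective. ∎

*Proof of Theorem B.* Let $E$ be a faithfully flat étale $T$-algebra such that $S\to E$ has a canonical module $\omega$. We reduce to Lemma 5.2 by the standard finite flat refinement of an étale cover.

Cover $\operatorname{Spec}E$ by finitely many standard étale algebras $(T[z]/(p_j))_{f_j}$, with $p_j$ monic. Adjoin roots successively until all $p_j$ split into linear factors. This gives a finite free $T$-algebra $T_1$ with complete intersection fibres, in which $1$ is part of a basis. Choose a $T$-linear map $\rho\colon T_1\to T$ with $\rho(1)=1$.

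Let $\mathfrak q_1$ be a prime of $T_1$. Since $\operatorname{Spec}E\to\operatorname{Spec}T$ is surjective, some $p_j$ has a root in $\overline{k(\mathfrak q_1)}$ at which $f_j$ does not vanish. That root is the image of a root $\alpha\in T_1$. So $g=f_j(\alpha)\notin\mathfrak q_1$, and $z\mapsto\alpha$ defines a $T$-algebra map $E\to(T_1)_g$. It factors as
$$E\to E\otimes_T(T_1)_g\to(T_1)_g.$$
The second map is projection onto a direct factor, because $E$ is étale. So the composite is flat with Gorenstein fibres, and $\omega\otimes_E(T_1)_g$ is canonical. Thus Lemma 5.2 applies to the CM map $h_1\colon S\to T_1$.

Let $\pi_1\colon M\to N\otimes_TT_1$ be a universal precover for $h_1$. As a $T$-module, $M$ lies in $\mathsf{MCM}_h$. Indeed, a system of parameters of $T(\mathfrak q)$ is a system of parameters of $T_1(\mathfrak q_1)$ for each $\mathfrak q_1$ over $\mathfrak q$. Put
$$\pi=(1\otimes\rho)\circ\pi_1\colon M\to N.$$

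Let $h\to h'$ be a base change and put $T_1'=T_1\otimes_TT'$. Then $S'\to T_1'$ is a base change of $h'$. It is also a base change of $h_1$, because the Gorenstein property is preserved by finite extensions of the ground field. Given $X\in\mathsf{MCM}_{h'}$ and $\varphi\colon X\to N\otimes_TT'$, the map $\varphi\otimes T_1'$ therefore lifts through $\pi_1\otimes T_1'$ to a map
$$\psi\colon X\otimes_{T'}T_1'\to M\otimes_{T_1}T_1'=M\otimes_TT'.$$
Since $\rho(1)=1$, the map $x\mapsto\psi(x\otimes1)$ lifts $\varphi$ through $\pi\otimes T'$. ∎

## 6. Proof of Corollary C

The first assertion is the absolute case of Theorem B and Proposition 3.1. Let $(A,\mathfrak m,k)$ be a Cohen–Macaulay local ring of dimension $d$.

**Suppose that $A^h$ has a canonical module.** By Theorem B, it suffices to show that $A$ is admissible. The canonical module descends to a finite module $\omega$ over an étale neighbourhood $(E,\mathfrak n)$ of $\mathfrak m$, with $\omega_{\mathfrak n}$ canonical for $E_{\mathfrak n}$.

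Over $E_{\mathfrak n}\otimes_AE$, compare the canonical module $\omega_{\mathfrak n}\otimes_AE$ with the module $E_{\mathfrak n}\otimes_A\omega$. The locus where they are not locally isomorphic is closed. It misses $\operatorname{Spec}(E_{\mathfrak n}\otimes_AE_{\mathfrak n})$, where both are canonical. So it misses $\operatorname{Spec}(E_{\mathfrak n}\otimes_AE_g)$ for some $g\notin\mathfrak n$.

The map $E_g\to E_{\mathfrak n}\otimes_AE_g$ is faithfully flat and essentially étale. By (F3), $\omega_g$ is canonical for $E_g$. Finally, $A\to E_g$ is étale and faithfully flat.

**Suppose that all finite $A$-modules have precovers.** We use a variant of Wakamatsu's lemma. Artinian rings have canonical modules, so assume $d>0$. Let $N=A/xA$ for a nonzerodivisor $x\in\mathfrak m$. Let $\pi\colon M\to N$ be a precover with kernel $\iota\colon K\to M$. By the depth lemma, $K$ is MCM.

Let $X$ be an MCM $A$-module. Choose an extension $0\to K\to Y\to X^m\to0$ whose components generate $\operatorname{Ext}^1_A(X,K)$. Pushing out along $\iota$ gives $0\to M\xrightarrow{j}Z\to X^m\to0$, with $Z$ MCM. The map $\pi$ extends to $Z$, and this extension lifts to a map $s\colon Z\to M$. Since $j\iota$ factors through $K\to Y$, the endomorphism $\theta=sj$ satisfies
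$$\pi\theta=\pi,\qquad\operatorname{Ext}^1_A(X,\theta\iota)=0.$$

Endomorphism rings of finite $A^h$-modules are semiperfect. So $M^h=M_0\oplus M_1$, where $\pi^h$ vanishes on $M_1$ and $\pi_0=\pi^h|_{M_0}$ is right minimal [KS]. This decomposition can be chosen independently of $X$. Put $L=\ker\pi_0$, a summand of $K^h$.

By minimality, the component $M_0\to M_0$ of $\theta^h$ is an automorphism. Hence the map
$$\operatorname{Ext}^1(X^h,L)\to\operatorname{Ext}^1(X^h,M_0)$$
is zero. It is also injective, because $\operatorname{Hom}(X^h,\pi_0)$ is surjective. So $\operatorname{Ext}^1(X^h,L)=0$.

Taking for $X$ the $i$-th syzygy of $k$, for each $i\ge d$, shows that $L$ has finite injective dimension. Moreover $L$ is MCM, and it is nonzero because $N^h$ is not MCM. By (F2), $\operatorname{End}(L)\otimes k$ is a nonzero matrix algebra. As in [FFGR], lifting a rank one idempotent over the henselian ring $A^h$ splits off a canonical module. ∎

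## 7. Proof of Theorem D

We first construct a ring $R$ that is essentially smooth over two different fields, with different canonical classes. We then glue two schemes along $\operatorname{Spec}R$.

### The ring $R$

Let $B=\mathbb C[x,y]/(y^2-x^3+x)$. It is a Dedekind domain with $\Omega_{B/\mathbb C}$ free and $\operatorname{Pic}B\cong(\mathbb R/\mathbb Z)^2$. Choose $I\in\operatorname{Pic}B$ of order $n$. Put $B_0=B$ and $B_1=\operatorname{Sym}_BI$. These are smooth $\mathbb C$-domains with
$$\det\Omega_{B_i/\mathbb C}\cong I^{\otimes i}\otimes_BB_i\qquad(i=0,1).$$

Since $I\oplus I^{-1}\cong B^2$, we have $B^{(\mathbb N)}\cong I\oplus B^{(\mathbb N)}$. Taking symmetric algebras gives an isomorphism of $B$-algebras
$$B_\infty:=B_0[u_1,u_2,\dots]\cong B_1[v_1,v_2,\dots].$$
Let $R$ be obtained from $B_\infty$ by inverting all nonzero elements of $\mathbb C[u_1,u_2,\dots]$ and of $\mathbb C[v_1,v_2,\dots]$. Put
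$$k_0=\mathbb C(u_1,u_2,\dots),\qquad k_1=\mathbb C(v_1,v_2,\dots),\qquad R_i=B_i\otimes_{\mathbb C}k_i.$$
Then $R$ is a localization of each of the smooth $k_i$-domains $R_i$. In particular, it is a regular noetherian domain.

A tensor product of domains over $\mathbb C$ is a domain. So irreducible complex polynomials in the $u$'s, or in the $v$'s, are prime elements of the Krull domain $B_\infty$. Neither adjoining variables nor inverting prime elements changes the class group of a Krull domain [Fo, §§7–8]. Therefore
$$I\otimes_BR\ \text{ has order } n \text{ in }\operatorname{Pic}R.\tag{7.1}$$

### The ring $T$

Choose a Noether normalization $P_i\subset R_i$ over $k_i$. Then $R_i$ is finite projective over the polynomial ring $P_i$, say $R_i=P_i\oplus H_i$. The ring
$$A_i^\circ=\{f\in R_i[t]:f(1)\in P_i\}=P_i[t]\oplus(t-1)H_i[t]$$
is finite projective over $P_i[t]$. It agrees with $R_i[t]$ after inverting $t-1$. Put
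$$\Sigma_i=\{f\in A_i^\circ:f(1)=1,\ f(0)\in R^\times\},\qquad A_i=\Sigma_i^{-1}A_i^\circ.$$
For $s\in R_i\cap R^\times$ we have $s+t(1-s)\in\Sigma_i$. Hence $A_i/tA_i=R$. Define
$$T=A_0\times_RA_1.$$

The ring $T$ is noetherian, and $\operatorname{Spec}T$ is connected with irreducible components $\operatorname{Spec}A_0$ and $\operatorname{Spec}A_1$. Each $A_i$ is essentially of finite type over a field. Excellence can be checked on irreducible components, so $T$ is excellent.

For $c\in\mathbb C\setminus\{0,1\}$ we have $(t-c)/(1-c)\in\Sigma_i$. So $t\mapsto(t,t)$ defines a map $h\colon S\to T$. It is faithfully flat, because $T$ is torsion-free over $S$ and neither $t$ nor $t-1$ is a unit of $T$.

### Local canonical modules

Let $U=D(t)$ and $V=D(t-1)$ in $\operatorname{Spec}T$. These are the preimages of the spectra of the localizations of $S$ at its two maximal ideals.

We have $T[1/t]=A_0[1/t]\times A_1[1/t]$. Since $A_i^\circ$ is finite projective over $P_i[t]$, the map $\mathbb C[t]\to A_i^\circ$ is a CM map with canonical module $\operatorname{Hom}_{P_i[t]}(A_i^\circ,P_i[t])$ [BH, 3.3.7]. Localizing gives a canonical module $\omega_U$ on $U$.

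Over $V$, the generic fibre is regular. The fibre $T/tT$ is a square-zero extension of $R$ by
$$(tA_0\times tA_1)/tT\cong(A_0\times A_1)/T\cong R.$$
In each of its local rings, a lift of a regular system of parameters from $R$ is a regular sequence with quotient of length two. So $T/tT$ is Gorenstein. Thus $h$ is a CM map, and $\mathcal O_V$ is a canonical module on $V$.

The overlap $U\cap V$ is the disjoint union of the spectra of the rings $C_i=A_i[1/(t(t-1))]$. Duality for the finite map $P_i\to R_i$ gives $\operatorname{Hom}_{P_i}(R_i,P_i)\cong\det\Omega_{R_i/k_i}$. So the line bundle $\lambda=\omega_U|_{U\cap V}$ satisfies
$$\lambda|_{\operatorname{Spec}C_i}\cong I^{\otimes i}\otimes_BC_i.\tag{7.2}$$

### The order of $\beta(h)$

The gerbe $\mathcal G$ is trivialized by $\omega_U$ on $U$ and by $\mathcal O_V$ on $V$, and these trivializations differ by $\lambda$. By (G1), $m\beta(h)=0$ if and only if $\lambda^{\otimes m}$ lies in the image of
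$$\operatorname{Pic}U\oplus\operatorname{Pic}V\to\operatorname{Pic}(U\cap V).$$
If $I^{\otimes m}$ is trivial, this holds by (7.2).

For the converse, we first show that $\operatorname{Pic}U$ has trivial image. Let $J$ be an invertible $A_i[1/t]$-module, and put $\tilde A_i=\Sigma_i^{-1}R_i[t,1/t]$. Since $R_i$ is regular, the map $\operatorname{Pic}R_i=\operatorname{Pic}R_i[t]\to\operatorname{Pic}\tilde A_i$ is surjective. So $J\otimes\tilde A_i\cong J_0\otimes_{R_i}\tilde A_i$ for some $J_0\in\operatorname{Pic}R_i$.

Evaluation at $t=1$ is an $R_i$-algebra map $\tilde A_i\to R_i$ that sends $A_i[1/t]$ into $P_i$. Hence $J_0$ is extended from $P_i$, and is trivial because $\operatorname{Pic}P_i=0$. As $C_i$ is a localization of $\tilde A_i$, the module $J\otimes C_i$ is trivial.

Now suppose that $m\beta(h)=0$. Then $\lambda^{\otimes m}$ extends to a line bundle $J$ on $V$. The element $t$ is prime in the regular domain $A_i[1/(t-1)]$, so inverting it does not change the Picard group. By (7.2), the restriction of $J$ to the $i$-th component of $V$ is therefore extended from $I^{\otimes im}$. Restricting from both components to their intersection $\operatorname{Spec}R$ gives
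$$R\cong J|_{\operatorname{Spec}R}\cong I^{\otimes m}\otimes_BR.$$
By (7.1), $I^{\otimes m}$ is trivial. So $\beta(h)$ has order exactly $n$.

Finally, $S$ is regular. Hence $T$ is Cohen–Macaulay, and a canonical module for $S\to E$, with $E$ étale over $T$, is a canonical module of the ring $E$. The relative and absolute gerbes are therefore equivalent. ∎

For finite $n$, the full approximation theory holds for this map although it has no canonical module. For $n=\infty$, every flat family has an approximation over each local ring of $S$, but no family outside $\mathsf{MCM}_h$ has one over $S$. By Theorem B, every flat family still has a universal precover.

## References

- [AB] M. Auslander, R.-O. Buchweitz, *The homological theory of maximal Cohen–Macaulay approximations*, Mém. Soc. Math. France 38 (1989), 5–37.
- [AF] L. Avramov, H.-B. Foxby, *Ring homomorphisms and finite Gorenstein dimension*, Proc. London Math. Soc. 75 (1997), 241–270.
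- [AIL] L. Avramov, S. Iyengar, J. Lipman, *Reflexivity and rigidity for complexes, I*, Algebra Number Theory 4 (2010), 47–86.
- [BH] W. Bruns, J. Herzog, *Cohen–Macaulay rings*, revised edition, Cambridge University Press, 1998.
- [Co] B. Conrad, *Grothendieck duality and base change*, Lecture Notes in Math. 1750, Springer, 2000.
- [DT] H. Dao, R. Takahashi, *Classification of resolving subcategories and grade consistent functions*, Int. Math. Res. Not. (2015), 119–149.
- [dJ] A. J. de Jong, *A result of Gabber*, preprint.
- [Fo] R. Fossum, *The divisor class group of a Krull domain*, Springer, 1973.
- [FFGR] R. Fossum, H.-B. Foxby, P. Griffith, I. Reiten, *Minimal injective resolutions with applications to dualizing modules and Gorenstein modules*, Publ. Math. IHÉS 45 (1975), 193–215.
- [Ga] O. Gabber, *Some theorems on Azumaya algebras*, Lecture Notes in Math. 844, Springer, 1981, 129–209.
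- [Hi] V. Hinich, *Rings with approximation property admit a dualizing complex*, Math. Nachr. 163 (1993), 289–296.
- [Ho] H. Holm, *Approximations by maximal Cohen–Macaulay modules*, Pacific J. Math. 277 (2015); arXiv:1410.5611.
- [Il1] R. Ile, *Cohen–Macaulay approximation in fibred categories*, J. Algebra 367 (2012), 142–165. Numbering follows arXiv:1103.2712.
- [Il2] R. Ile, *Stably reflexive modules and a lemma of Knudsen*, J. Algebra 397 (2014); arXiv:1110.3909.
- [KM] F. Knudsen, D. Mumford, *The projectivity of the moduli space of stable curves, I*, Math. Scand. 39 (1976), 19–55.
- [KS] H. Krause, M. Saorín, *On minimal approximations of modules*, Contemp. Math. 229 (1998), 227–236.
- [Ly] S. Lyu, *Formal lifting of dualizing complexes and consequences*, arXiv:2311.18196.
- [MT] Y. Mifune, G. Tanigawa, *Contravariantly finite resolving subcategories over commutative local rings are trivial ones*, arXiv:2608.25626.
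- [Ni] J. Nishimura, *A few examples of local rings, III*, preprint.
- [Og] T. Ogoma, *Fibre products of Noetherian rings and their applications*, Math. Proc. Cambridge Philos. Soc. 97 (1985), 231–241.
- [TT] R. Thomason, T. Trobaugh, *Higher algebraic K-theory of schemes and of derived categories*, The Grothendieck Festschrift III, Birkhäuser, 1990, 247–435.
- [TY] M. Tousi, S. Yassemi, *Tensor products of some special rings*, J. Algebra 268 (2003), 672–676.
- [We] D. Weston, *On descent in dimension two and non-split Gorenstein modules*, J. Algebra 118 (1988), 263–275.
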